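\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.25in]{geometry}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\MMD}{\mathrm{MMD}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\Var}{\mathrm{Var}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Three Bandwidth Thresholds for the High-dimensional Power of Linear-time Kernel Two-Sample Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Maximum Mean Discrepancy (MMD) test compares two samples of size $n$ without a parametric model, but it requires a bandwidth $\gamma$. For the Gaussian kernel in dimension $d$, its power against a mean shift is known when $\gamma$ is at least of order $\sqrt d$, the order chosen by the median heuristic.

We determine the asymptotic power of the linear-time test at all bandwidths, uniformly in the shift, assuming four moments. The only regime left out is bounded $\gamma$ with $n$ exponentially large in $d$, where we show that the conclusion can fail. For coordinates with variance one and fourth moment $\mu_4$, there are three thresholds. The known formula holds precisely when $\gamma^4\gg d$. The statistic remains normal, with an explicit loss of power, down to $\gamma^4=4(\mu_4+1)d/\log n$, after which it has a self-normalized stable limit. Below $\gamma^4=(\mu_4+1)d/\log n$, no shift, however large, makes the power tend to one. Above the first threshold we also treat general factor models and the block and quadratic-time statistics. Finally, we give a necessary and sufficient condition for the known formula when only the variance is finite.
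\end{abstract}

\section{Introduction}

Suppose that we observe independent samples $x_1,\dots,x_n\sim P$ and $y_1,\dots,y_n\sim Q$ in $\R^d$. Kernel tests are built to detect \textit{general} alternatives (GA),
\begin{equation}\tag{GA}
H_0:P=Q\quad\text{against}\quad H_1:P\ne Q.
\end{equation}
A basic benchmark is their power against \textit{mean-shift} alternatives (MSA). In this paper that means that $P$ is the translate of $Q$ by $\delta=\mu_P-\mu_Q$, and the problem is
\begin{equation}\tag{MSA}
H_0:\delta=0\quad\text{against}\quad H_1:\delta\ne0.
\end{equation}
We study how this power depends on the bandwidth when $n$ and $d$ both grow.

\subsection{Testing terminology}

Let $k(x,y)=\exp(-\|x-y\|^2/\gamma^2)$, let $z_i=(x_i,y_i)$, and put
$$
h(z_i,z_j)=k(x_i,x_j)+k(y_i,y_j)-k(x_i,y_j)-k(x_j,y_i).
$$
The mean of $h$ is the population quantity $\MMD^2$. A \textit{design} is an $r$-regular graph on $\{1,\dots,n\}$ with $r\ge1$. It has $N=nr/2$ edges, and we evaluate $h$ on each of them. A perfect matching gives the linear-time statistic $\MMD_l^2$, and the complete graph gives the quadratic-time statistic \cite{mmd}. Disjoint cliques give the block statistic \cite{btest}; see \cite{ma} for general regular designs.

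Let $\bar h$ and $\hat v$ be the empirical mean and variance of the $N$ values of $h$. The test rejects when
$$
T:=\sqrt N\,\bar h/\sqrt{\hat v}>z_\alpha ,
$$
where $\Phi(z_\alpha)=1-\alpha$ and $\Phi$ is the standard normal cdf. We fix $\alpha$ with $z_\alpha>1$, which includes every $\alpha\le0.15$. The rejection probability is denoted by $\phi$. It is the type-1 error when $\delta=0$ and the power otherwise.

\subsection{Motivation}

Ramdas, Reddi, P\'oczos, Singh and Wasserman \cite{source} found that the power of the linear-time test does not depend on $\gamma$ as long as $\gamma=\Omega(\sqrt d)$. This leaves open where the flat range ends. Below $\sqrt d$ the population MMD decays exponentially \cite{decreasing}, which suggests that the power should collapse there. We show that the standard deviation decays by the same factor, so that no power is lost until $\gamma$ reaches the order $d^{1/4}$.

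We also want to know what happens beyond that point. Small bandwidths are used to detect fine differences between distributions, and a user should know their cost in power and calibration on the simplest alternative.

\subsection{Related Work (MSA)}

Tests designed for mean shifts in high dimensions go back to Bai and Saranadasa \cite{bs} and to Chen and Qin \cite{cq}, whom we call CQ. The CQ statistic is essentially the quadratic-time MMD with a linear kernel. For data with covariance $\Sigma$, it has local power $\Phi(n\|\delta\|^2/\sqrt{8\tr\Sigma^2}-z_\alpha)$. Our factor model follows these papers.

\subsection{Related Work (GA)}

The analysis of \cite{source} was extended to block and quadratic-time statistics in \cite{adapt}. That paper assumes $\gamma^2\gg\tr\Sigma$, eight moments, and upper bounds on $n$ and $\|\delta\|$, which its authors conjectured could be relaxed. Yan and Zhang \cite{yz} obtain exact power for many kernels and alternatives when $\gamma^2\asymp d$, assuming eight moments and bounded $\|\Sigma\|$. Gao and Shao \cite{gs} prove null central limit theorems and consistency without a factor model. The linearization of kernels in high dimensions goes back to El Karoui \cite{ek}.

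The closest work on smaller bandwidths is by Huang, Liu, Duncan and Gandy \cite{huang}. They approximate quadratic-time statistics by Gaussian quadratic forms under a moment-ratio condition. Their Proposition 19 computes a variance ratio for $N(0,I)$ data, and the scale $\gamma\asymp d^{1/4}$ (in our parametrization) already appears in that computation.

Sums of independent random exponentials are known to have a normal, a stable and a frozen phase, as in the random energy model \cite{bkl,bbm}. Biroli and M\'ezard \cite{bm} found these phases for kernel density estimators with $\log n\asymp d$. The limits of self-normalized heavy-tailed sums were identified in \cite{lmrs,lwz}. We use these ideas. A test brings further difficulties: the kernel values are dependent, they enter with opposite signs, and the signal is a small difference between two large sums.

\section{Power of $\MMD_l$ (large bandwidth)}

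We first recall the result to be improved. In \cite{source} the data are rotations of vectors with i.i.d.\ coordinates of variance $\sigma^2$ and finite sixth moment, and $\gamma=\Omega(\sqrt d)$. The asymptotic power is stated there as
\begin{equation}\label{eq:old}
\Phi\left(\frac{\sqrt n\,\|\delta\|^2}{\sqrt{8d\sigma^4+8\sigma^2\|\delta\|^2}}-z_\alpha\right).
\end{equation}
The term $8\sigma^2\|\delta\|^2$ changes \eqref{eq:old} by $o(1)$, uniformly in $\delta$. Indeed, it is negligible if $\|\delta\|^2=o(d\sigma^2)$, and otherwise the expression tends to one with or without it. The argument for \eqref{eq:old} expands the kernel around zero distance, computes the moments of $h$, and applies the Berry--Esseen theorem.

\subsection{The challenges at small bandwidths}

\begin{enumerate}
\item[C1.] The kernel is exponentially small, so $\MMD^2$ must be computed with a small \textit{relative} error, uniformly in $\delta$.
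\item[C2.] The variance of $h$ is no longer given by the linear part of the kernel.
\item[C3.] The kurtosis of $h$ can diverge, so normality depends on $n$, $d$ and $\gamma$ jointly.
\item[C4.] When normality fails, the statistic is governed by the few smallest distances. We need their limit law, with four moments and without a density.
\item[C5.] The effect of the shift on the remaining terms must then be found, including at the boundary where the limit law ceases to have a mean.
\end{enumerate}

\section{Assumptions and Contributions}

All limits are taken as $n\to\infty$, and $d,\gamma,\delta,\Sigma$ may vary with $n$. We write $\|\Sigma\|$ for the operator norm, $\tau=(\tr\Sigma^2)^{1/2}$, and $d_*=\tau^2/\|\Sigma\|^2$. When $\Sigma=\sigma^2I$ we have $\tau=\sigma^2\sqrt d$ and $d_*=d$.

\begin{enumerate}
\item[A1.] $x_i=\Gamma s_i+\mu_P$ and $y_i=\Gamma t_i+\mu_Q$, where $\Gamma$ is a deterministic matrix with $d$ rows and $\Sigma=\Gamma\Gamma^T$. All coordinates of all $s_i,t_i$ are i.i.d.\ copies of one fixed variable $s$ with mean $0$ and variance $1$. Also $d_*\to\infty$.
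\item[A2.] $\mu_4:=\E s^4<\infty$.
\item[A3.] $\Gamma=U\,\mathrm{diag}(\sigma_1,\dots,\sigma_d)$ with $U$ orthogonal.
\item[A4.] $\min\{\|\Sigma\|/\gamma^2,\ (\log n)/d_*\}\to0$.
\end{enumerate}
The assumptions of \cite{source} imply all four. Define
$$
\kappa=2\mu_4+2,\qquad \varrho=\frac{\mu_4-1}{\kappa}\in[0,\tfrac12),\qquad b=\frac{\kappa\tau^2}{\gamma^4},\qquad \psi=\frac{\|\delta\|^2}{\gamma^2}.
$$
Under A3, $b$ is the variance of $\log k(x,x')$. Here and below $x,x',x''$ are independent draws from $P$. Let $k_0=k(x,x')$, $M_p=\E k_0^p$ and $J=\E\,k(x,x')k(x,x'')$. Let $q$ be the $(1-\frac1{2n})$-quantile of $k_0$.

To describe the non-normal limits, let $\omega_1<\omega_2<\cdots$ be the points of a unit-rate Poisson process on $(0,\infty)$. Let $\zeta_1,\zeta_2,\dots$ be independent signs with $\Pr(\zeta_i=1)=p$, independent of these points. Put
$$
S_\beta(p,\Delta)=\frac{\Delta+\sum_i\zeta_i\,\omega_i^{-\beta}}{\big(\sum_i\omega_i^{-2\beta}\big)^{1/2}} .
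$$
The series converge almost surely if $\beta>1$, or if $\beta>\frac12$ and $p=\frac12$. Our main result is the following.

\begin{theorem}\label{thm:main}
Assume A1--A4, and suppose that $\sqrt{b/(2\log n)}\to\beta\in[0,\infty]$. The linear-time test satisfies the following, uniformly in $\delta\in\R^d$.
\begin{enumerate}
\item[(a)] If $\beta\le\frac12$, then
$$
\phi=\Phi\left(\psi\sqrt{\frac{n}{2\Lambda}}-z_\alpha\right)+o(1).
$$
Here $\Lambda=(M_2-2J+M_1^2)/M_1^2$ if $\beta<\frac12$, and $\Lambda=\E\min(k_0,q)^2/M_1^2$ if $\beta=\frac12$. Moreover $\Lambda\sim e^b-2e^{\varrho b}+1$ if $b$ is bounded, and $\log\Lambda\sim b$ if $b\to\infty$.
\item[(b)] If $\frac12<\beta\le1$, then
$$
\phi=\Pr\big(S_\beta(\tfrac12,\psi H)>z_\alpha\big)+o(1),\qquad H:=n\,\E\frac{k_0}{k_0+q}.
$$
Moreover $H\to\infty$ and $H=n^{(1-\beta)^2+o(1)}$.
\item[(c)] If $1<\beta<\infty$, then
$$
\phi=\Pr\big(S_\beta(p,0)>z_\alpha\big)+o(1),\qquad \frac1p=1+\exp\left(-\|\delta\|^2\sqrt{\frac{2\log n}{\kappa\tau^2}}\right).
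$$
If $\beta=\infty$, then $\phi=o(1)$.
\end{enumerate}
\end{theorem}

Every sequence has a subsequence along which $\beta$ exists, so that hypothesis is no restriction. Taking $\delta=0$ gives the type-1 error. It tends to $\alpha$ in case (a), and to $\Pr(S_\beta(\frac12,0)>z_\alpha)$ when $\frac12<\beta<\infty$.

The theorem has two corollaries. The first concerns the end of the flat range, and the second concerns smaller bandwidths.

\begin{corollary}\label{cor:window}
If $b$ is bounded, then
$$
\phi=\Phi\left(\sqrt{\mathrm{eff}(b)}\;\frac{\sqrt n\,\|\delta\|^2}{\sqrt8\,\tau}-z_\alpha\right)+o(1),\qquad \mathrm{eff}(b)=\frac{(1-2\varrho)\,b}{e^b-2e^{\varrho b}+1}.
$$
The factor $\mathrm{eff}(b)$ decreases strictly from $\mathrm{eff}(0+)=1$.
\end{corollary}

This follows from $(1-2\varrho)b=4\tau^2/\gamma^4$ and $e^b-2e^{\varrho b}+1=\sum_{i\ge1}(1-2\varrho^i)b^i/i!$.

\begin{corollary}\label{cor:boundary}
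Let $c_\beta=\frac12-\beta^2$ for $0<\beta\le\frac12$, and $c_\beta=(1-\beta)^2$ for $\frac12\le\beta\le1$. Fix $\epsilon>0$. If $\psi\ge n^{-c_\beta+\epsilon}$, the power tends to one. If $\psi\le n^{-c_\beta-\epsilon}$, it differs from the type-1 error by $o(1)$. For $\beta>1$ we have $\limsup_n\sup_\delta\phi<1$.
\end{corollary}

For the last claim, note that $S_\beta(p,0)$ is stochastically largest at $p=1$. Also $S_\beta(1,0)\to1<z_\alpha$ as $\omega_1\to0$ with the other points fixed.

In the flat range we can drop A3 and allow any design.

\begin{theorem}\label{thm:flat}
Assume A1, A2 and $\gamma^4/\tr\Sigma^2\to\infty$. For every sequence of designs, uniformly in $\delta$,
\begin{equation}\label{eq:flat}
\phi=\Phi\left(\frac{\sqrt N\,\|\delta\|^2}{2\sqrt{\tr\Sigma^2}}-z_\alpha\right)+o(1).
\end{equation}
\end{theorem}

In the model of \cite{source} we can also drop A2, and the condition becomes exact.

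\begin{theorem}\label{thm:tails}
Assume A1 with $\Gamma$ orthogonal, and let $\gamma=\gamma_d\to\infty$ as $d\to\infty$. If
\begin{equation}\label{eq:iff}
\sqrt d\ \E\min(s^4/\gamma^2,\ \gamma^2)\to0,
\end{equation}
then \eqref{eq:flat} holds for all designs and all $n\to\infty$, uniformly in $\delta$. If \eqref{eq:iff} fails, there are $n_d\to\infty$ and $\delta_d$ such that, along a subsequence, the power of the linear-time test is below the value in \eqref{eq:flat} by a positive constant.
\end{theorem}

\subsection{Remarks about assumptions}

\begin{enumerate}
\item[A1, A3.] Together these allow every covariance matrix with $d_*\to\infty$, provided that the principal components are independent. This includes Gaussian data.
\item[A2.] Under A2, condition \eqref{eq:iff} says exactly that $\gamma/d^{1/4}\to\infty$. Without A2, the formula holds for all $\gamma=\Omega(\sqrt d)$ if and only if $u^3\Pr(|s|>u)\to0$ as $u\to\infty$. To see this, use
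$$\Pr(|s|>\gamma)\le\E\min(s^4/\gamma^4,1)=\gamma^{-4}\int_0^\gamma4u^3\Pr(|s|>u)\,du.$$
So the six moments in \cite{source} can be reduced to three, and no lower moment suffices.
\item[A4.] For $\Sigma=I$ this excludes only a bounded bandwidth combined with an exponentially large sample. Section \ref{sec:counter} shows that it cannot be removed.
\end{enumerate}

\subsection{Remark about bandwidth choice}

The median heuristic gives $\gamma^2\asymp\tr\Sigma$ for local alternatives. Theorem \ref{thm:flat} only needs $\gamma^2\gg\sqrt{\tr\Sigma^2}$. Thus for $\Sigma=I$ every bandwidth $\gamma=d^a$ with $a>\frac14$ has the same asymptotic power. The change at $a=\frac14$ is abrupt. If $a<\frac14$ and $n$ is polynomial in $d$, then $\beta=\infty$. The power of the linear-time test then tends to zero, even if the two samples are perfectly separated.

\subsection{Comparisons to CQ}

For the complete graph, $N\sim n^2/2$ and \eqref{eq:flat} is the local power of CQ. The quadratic-time Gaussian-kernel test therefore matches CQ throughout the range $\gamma^4\gg\tr\Sigma^2$. For location alternatives with i.i.d.\ factors, this extends the results of \cite{adapt,yz} to smaller bandwidths and four moments. It also removes the bounds on $n$ and $\|\delta\|$ imposed in \cite{adapt}.

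\section{Proof of Theorem \ref{thm:main}}

The first five subsections address C1--C5, and the last one completes the proof. Theorems \ref{thm:flat} and \ref{thm:tails} are proved in the Appendix.

We rescale the data and $\gamma$ so that $\|\Sigma\|=1$, and write $\lambda=\gamma^{-2}$. Then $\tau\to\infty$ and $b=\kappa\lambda^2\tau^2$. By A4,
$$
\lambda\to0\ \text{ if }\beta<\infty,\qquad\qquad \log n=o(\tau^2)\ \text{ if }\beta>0.
$$
For uniformity it suffices to treat an arbitrary sequence of shifts, and we pass to subsequences freely. Constants never depend on $\delta$. Sums $\sum h$ run over the edges of the design. We work with
$$
\widetilde T=\sum h\Big/\Big(\sum h^2\Big)^{1/2},
$$
since $T>z_\alpha$ is equivalent to $\widetilde T>z_\alpha(1+z_\alpha^2/N)^{-1/2}$.

Let $X=x-x'$, and put
$$
k_\delta=e^{-\lambda\|X+\delta\|^2},\qquad F_\theta(\delta)=\E e^{-\theta\|X+\delta\|^2},\qquad \bar\psi=1-e^{-\psi}.
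$$
The two positive terms of $h$ are distributed as $k_0$, and the two negative terms as $k_\delta$. Under A3 we rotate so that $X$ has independent coordinates $X_j=\sigma_j\xi_j$. Here $0\le\sigma_j\le1$, and $\xi_j$ is a copy of the difference $\xi$ of two independent copies of $s$. This variable is symmetric, with $\E\xi^2=2$ and $\Var(\xi^2)=\kappa$.

\subsection{The Population MMD}

The first lemma says that a shift multiplies the mean of the kernel by about $e^{-\psi}$, however small that mean is.

\begin{lemma}\label{lem:shift}
Assume A1 and A3, and let $\theta\to0$. Uniformly in $\delta$,
\begin{align}
&0\le F_\theta(\delta)/F_\theta(0)-e^{-\theta\|\delta\|^2}\le C\theta^2\|\delta\|^2,\label{eq:s1}\\
&1-F_\theta(\delta)/F_\theta(0)=(1-e^{-\theta\|\delta\|^2})(1+o(1)).\label{eq:s2}
\end{align}
Consequently, if $\lambda\to0$,
\begin{equation}\label{eq:s3}
\MMD^2=2M_1\bar\psi\,(1+o(1)),\qquad \E(k_\delta-k_0)^2\le CM_2(\bar\psi^2+\lambda\bar\psi).
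\end{equation}
\end{lemma}

\begin{proof}
We start with two facts that do not use A3. If $g$ is standard Gaussian, then $e^{-\theta\|v\|^2}=\E e^{i\sqrt{2\theta}\langle g,v\rangle}$. Since $X$ has a nonnegative characteristic function, it follows that $F_\theta(\delta)\le F_\theta(0)$. Next let $Z=2\theta\langle\delta,X\rangle$. By symmetry, $F_\theta(\delta)=e^{-\theta\|\delta\|^2}\E[e^{-\theta\|X\|^2}\cosh Z]$. As $0\le\cosh Z-1\le\frac12Z^2\cosh Z$, we get
\begin{equation}\label{eq:cosh}
0\le F_\theta(\delta)-e^{-\theta\|\delta\|^2}F_\theta(0)\le\tfrac12\E\big[Z^2e^{-\theta\|X+\delta\|^2}\big].
\end{equation}

Put $L_j(u)=\E e^{-\theta(X_j+u)^2}$ and $\ell_j=L_j(\delta_j)/L_j(0)\le1$. We have $L_j(0)\ge1-2\theta$, so \eqref{eq:cosh} in dimension one gives $0\le\ell_j-e^{-\theta\delta_j^2}\le C\theta^2\delta_j^2$. Taking the product of these factors, which lie in $[0,1]$, proves \eqref{eq:s1}.

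For fixed $K$, this gives \eqref{eq:s2} when $\theta\|\delta\|^2\le K$. If $\theta\|\delta\|^2>K$, then either some set of coordinates has $\theta\sum\delta_j^2\in[K,2K]$, or a single coordinate has $\theta\delta_j^2>K$. In both cases $\prod_j\ell_j\le e^{-K}+o(1)$. In the first we apply \eqref{eq:s1} to that set, and in the second we use $|L_j(u)-e^{-\theta u^2}|\le\sqrt\theta\,\E|X_j|$. Letting $K\to\infty$ proves \eqref{eq:s2}.

The first claim in \eqref{eq:s3} follows from $\MMD^2=2(F_\lambda(0)-F_\lambda(\delta))$. Completing the square gives
$$
\E(k_\delta-k_0)^2=F_{2\lambda}(\delta)+F_{2\lambda}(0)-2e^{-\psi/2}F_{2\lambda}(\delta/2).
$$
By \eqref{eq:s1} this is at most $M_2(\bar\psi^2+C\lambda\psi)$, which suffices when $\psi\le1$. When $\psi>1$ we use the bound $2M_2$.
\end{proof}

Applied to a single coordinate, \eqref{eq:s2} shows that for small $\theta$,
\begin{equation}\label{eq:ell}
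1-\ell_j\asymp\min(\theta\delta_j^2,1),\qquad\text{and}\qquad \ell_j\le\tfrac12\ \text{ if }\theta\delta_j^2>1.
\end{equation}

\subsection{The Variance}

The moments of the kernel behave like those of a lognormal variable. Let $\bar R=\E\|X\|^2$, let $b_\theta=\kappa\theta^2\tau^2$, and let $J_\theta$ denote $J$ with $\lambda$ replaced by $\theta$.

\begin{lemma}\label{lem:var}
Assume A1--A3. As $\theta\to0$,
$$
\log F_\theta(0)=-\theta\bar R+\tfrac12b_\theta+o(b_\theta),\qquad \log J_\theta=-2\theta\bar R+(1+\varrho)b_\theta+o(b_\theta).
$$
Hence, if $\lambda\to0$, then $M_p/M_1^p=e^{p(p-1)b/2+o(b)}$ for fixed $p$, and $J/M_1^2=e^{\varrho b+o(b)}$. Under $H_0$ we have $\E h^2=4(M_2-2J+M_1^2)$.
\end{lemma}

\begin{proof}
A nonnegative variable $W$ with finite variance satisfies $\log\E e^{-uW}=-u\E W+\frac12u^2\Var W+o(u^2)$ as $u\downarrow0$. Apply this with $u=\theta\sigma_j^2$ and sum over $j$. For $F_\theta$ take $W=\xi^2$. For $J_\theta$ take $W=(s-s')^2+(s-s'')^2$, which has variance $2\kappa+2(\mu_4-1)=2\kappa(1+\varrho)$. The last identity follows by expanding $h^2$.
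\end{proof}

This proves the statements about $\Lambda$ for $\beta<\frac12$.

\subsection{The Normal Approximation}

The next lemma reduces the power calculation to a central limit theorem under the null. It holds for any design.

\begin{lemma}\label{lem:transfer}
Suppose that \eqref{eq:s3} holds. Let $B>0$ be such that, under $H_0$, $\sum h/B\leadsto N(0,1)$ and $\sum h^2/B^2\to1$ in probability. If
$$
M_2/M_1^2=o(n)\qquad\text{and}\qquad r\lambda M_2/M_1=o(B),
$$
then $\phi=\Phi(\Delta-z_\alpha)+o(1)$ with $\Delta=2NM_1\bar\psi/B$.
\end{lemma}

\begin{proof}
Construct the null and shifted data from the same $s_i,t_i$, and let $e$ be the change in $h$ caused by the shift. Then $\E e=\MMD^2$ and $\E e^2\le4\E(k_\delta-k_0)^2$. By \eqref{eq:s3} and $r/N=2/n$,
$$
\frac{Nr\,\E e^2}{B^2}\le C\Delta^2\frac{M_2}{nM_1^2}+C\Delta\frac{r\lambda M_2}{M_1B}=o(\Delta^2+\Delta).
$$
Each edge meets at most $2r-1$ edges, including itself, so $\Var(\sum e)\le2Nr\,\E e^2$. Therefore
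$$
\sum e/B=\Delta+o_P(1+\Delta),\qquad \Big(\sum e^2\Big)^{1/2}\Big/B=o_P(1+\Delta).
$$
If $\Delta$ is bounded, then $\widetilde T-\Delta\leadsto N(0,1)$. If $\Delta\to\infty$, then $\widetilde T\to\infty$ in probability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a) for $\beta<\frac12$]
If $b\to0$, then $\Lambda\sim4\lambda^2\tau^2$ and the claim is a case of Theorem \ref{thm:flat}. Suppose that $b$ is bounded below. Lemma \ref{lem:var} gives $\E h^2\asymp M_2$ under $H_0$. Choose $p>2$ with $2p\beta^2<1$. The Lyapunov ratio of order $p$ is at most
$$
Cn^{1-p/2}M_p/M_2^{p/2}=C\exp\left\{\tfrac{p-2}2\,(pb-\log n)+o(b)\right\}\to0 .
$$
This gives both null limits in Lemma \ref{lem:transfer}, with $B^2=2nM_1^2\Lambda\asymp nM_2$. The other two conditions hold because $M_2/M_1^2\le\sqrt n$ eventually. We obtain $\Delta=\bar\psi\sqrt{n/(2\Lambda)}$. Since $n/\Lambda\to\infty$, replacing $\bar\psi$ by $\psi$ changes $\Phi(\Delta-z_\alpha)$ by $o(1)$.
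\end{proof}

\subsection{The Largest Kernel Values}

We now find the law of the smallest distances. We combine exponential tilting with the Berry--Esseen theorem, as in \cite{br}. The tilt tends to zero, and this is why no density is needed.

\begin{lemma}\label{lem:tail}
Assume A1--A3 and $\log n=o(\tau^2)$. There are numbers $\theta\sim\sqrt{2\log n/(\kappa\tau^2)}$ and $R_*=\bar R-(1+o(1))\kappa\theta\tau^2$ such that $\Xi_\delta=\exp\{\theta(\|X+\delta\|^2-R_*)\}$ has the following properties.
\begin{enumerate}
\item[(i)] $2n\Pr(\Xi_\delta\le a)\le Ca$ for all $a>0$ and all $\delta$.
\item[(ii)] If $\theta\|\delta\|^2\to\eta\in[0,\infty]$, then $2n\Pr(\Xi_\delta\le a)\to e^{-\eta}a$ for each $a>0$.
\item[(iii)] For each $a$, the probability that two of the four distances in $h$ both give $\Xi\le a$ is $o(1/n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textit{Tilted moments.} Let $\theta\to0$. Write $\widetilde\E$ for expectation under the density $e^{-\theta\|X+\delta\|^2}/F_\theta(\delta)$, under which the coordinates remain independent. Fix $K$ and consider a coordinate with $\theta\delta_j^2\le K$. The tilted density of $\xi_j$ with respect to its original law is at most $2e^K$. It tends to $1$ pointwise, uniformly in $\sigma_j$ and $\delta_j$. So the first four tilted moments of $\xi_j$ converge uniformly to those of $\xi$. Since $\E\xi^3=0$, the variable $Y_j=(X_j+\delta_j)^2-\delta_j^2$ satisfies
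$$
\widetilde\Var\,Y_j=(1+o(1))(\kappa\sigma_j^4+8\sigma_j^2\delta_j^2).
$$
We have $\theta\sigma_j^2\xi^2e^{-\theta(\sigma_j\xi+\delta_j)^2}\le\min(\theta\xi^2,C_K)$, so dominated convergence gives $\theta\sigma_j^2\,\widetilde\E\xi_j^6\to0$ uniformly. Also $|\delta_j|\le\sqrt{K/\theta}$. Hence
$$
\widetilde\E|Y_j|^3\le C\big(\sigma_j^6\,\widetilde\E\xi_j^6+\sigma_j^3|\delta_j|^3\big)=o(1/\theta)\,\widetilde\Var\,Y_j .
$$
Let $I$ be any set of such coordinates with $\sum_I\sigma_j^4\ge\tau^2/2$. By the Berry--Esseen theorem for independent summands,
\begin{equation}\label{eq:BE}
\text{the tilted law of }\textstyle\sum_IY_j\text{ is within Kolmogorov distance }o\big(\tfrac1{\theta\tau}\big)\text{ of normal,}
\end{equation}
where the normal law has the same mean and variance.

The functions $u\mapsto\E[(X_j+u)^2e^{-\theta(X_j+u)^2}]$ and $L_j(u)$ are even and have uniformly bounded second derivatives. Also $L_j(\delta_j)\ge e^{-K}/2$. So the tilted mean of $(X_j+\delta_j)^2$ differs by at most $C_K\delta_j^2$ from its value at $\delta_j=0$.

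\textit{Choice of $\theta$.} Let $R_*(\theta)$ be the tilted mean of $\|X\|^2$ at $\delta=0$. Its derivative is minus the tilted variance, so $R_*=\bar R-(1+o(1))\kappa\theta\tau^2$. With Lemma \ref{lem:var} this gives $F_\theta(0)e^{\theta R_*}=e^{-b_\theta/2+o(b_\theta)}$. By continuity there is $\theta\sim\sqrt{2\log n/(\kappa\tau^2)}$ with
$$
2nF_\theta(0)e^{\theta R_*}=\sqrt{2\pi\kappa}\,\theta\tau .
$$
Then $\theta\to0$, $\theta\tau\to\infty$ and $b_\theta\sim2\log n$. Let $f(v)=e^v1_{v\le0}$, a function with integral $1$ and total variation $2$. Changing measure gives
\begin{equation}\label{eq:tilt}
2n\Pr(\Xi_\delta\le a)=a\,\frac{F_\theta(\delta)}{F_\theta(0)}\,\sqrt{2\pi\kappa}\,\theta\tau\ \widetilde\E f(\log\Xi_\delta-\log a).
\end{equation}

\textit{Parts (i) and (ii).} Let $I=\{j:\theta\delta_j^2\le1\}$. Suppose that $\sum_I\sigma_j^4\ge\tau^2/2$. Conditioning on the other coordinates and using \eqref{eq:BE}, we bound the last expectation in \eqref{eq:tilt} by $C/(\theta\tau)$, uniformly in $a$. In the opposite case more than $\tau^2/2$ coordinates lie outside $I$, and \eqref{eq:ell} gives $F_\theta(\delta)/F_\theta(0)\le2^{-\tau^2/2}$. In both cases,
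$$
2n\Pr(\Xi_\delta\le a)\le Ca\big(F_\theta(\delta)/F_\theta(0)+\tau2^{-\tau^2/2}\big).
$$
This proves (i). By \eqref{eq:s2} it also proves (ii) for $\eta=\infty$.

If $\eta<\infty$, then $\|\delta\|^2=O(1/\theta)=o(\tau)$, and \eqref{eq:BE} applies to the set of all coordinates. The tilted mean of $\log\Xi_\delta$ is $o(\theta\tau)$, and its variance is $(1+o(1))\kappa\theta^2\tau^2$. So the last expectation in \eqref{eq:tilt} is $(1+o(1))/(\sqrt{2\pi\kappa}\,\theta\tau)$. Now (ii) follows from \eqref{eq:s2}.

\textit{Part (iii).} Two distances with no common point are independent, and (i) applies. Otherwise one squared distance $R$ is within a sample and the other, $R'$, is between the samples. Conditioning on the common point and using Cauchy--Schwarz and Lemma \ref{lem:var},
$$
\E e^{-\theta(R+R')/2}\le J_{\theta/2}^{1/2}F_\theta(0)^{1/2}\le\exp\left\{-\theta\bar R+\tfrac7{16}b_\theta+o(b_\theta)\right\},
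$$
because $\varrho<\frac12$. By Markov's inequality, the probability in question is at most
$$
a\,e^{\theta R_*}\,\E e^{-\theta(R+R')/2}\le a\,e^{-9b_\theta/16+o(b_\theta)}=n^{-9/8+o(1)}.\qedhere
$$
\end{proof}

Put $\beta_n=\lambda/\theta$, so that $\beta_n\to\beta$ and $k_\delta=e^{-\lambda R_*}\,\Xi_\delta^{-\beta_n}$. If $0<\beta<\infty$, then (ii) with $\delta=0$ shows that $q\sim e^{-\lambda R_*}$. For $u>0$, Lemmas \ref{lem:var} and \ref{lem:tail} therefore give
\begin{equation}\label{eq:pareto}
2n\Pr(k_\delta>uq)\le Cu^{-1/\beta_n},\qquad 2n\Pr(k_\delta>uq)\to e^{-\eta}u^{-1/\beta},\qquad \frac q{M_1}=n^{2\beta-\beta^2+o(1)}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}(a) for $\beta=\frac12$]
In this case
$$
q=n^{3/4+o(1)}M_1,\qquad M_2=n^{1/2+o(1)}M_1^2,\qquad M_1^2\le J\le n^{1/4+o(1)}M_1^2.
$$
Let $B^2=2n\E\min(k_0,q)^2=2nM_1^2\Lambda$. By \eqref{eq:pareto} and Fatou's lemma,
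$$
B^2/q^2=\int_0^12u\cdot2n\Pr(k_0>uq)\,du\to\infty .
$$
Work under $H_0$, and let $h'$ be $h$ with $k$ replaced by $\min(k,q)$. By \eqref{eq:pareto}, $\E\sum|h-h'|=O(q)=o(B)$. The variables $h'$ are centered and bounded by $2q=o(B)$, and $\E\sum h'^2=B^2+O(nJ)\sim B^2$. Lindeberg's condition thus holds for $h'$, and both null limits in Lemma \ref{lem:transfer} follow for $h$. Its other conditions follow from the first display and $B\ge q$. Finally, $\Lambda$ lies between $q^2/(2nM_1^2)$ and $M_2/M_1^2$, and both are $n^{1/2+o(1)}$. So $\log\Lambda\sim b$, and we may again replace $\bar\psi$ by $\psi$.
\end{proof}

\subsection{The Drift}

For $\beta>\frac12$ we center the statistic by a truncated mean. Let
$$
G(u)=\frac u{1+|u|},\qquad D=n\E G(k_0/q)-n\E G(k_\delta/q).
$$
The next lemma shows that the shift acts on the truncated mean as it does on the full mean.

\begin{lemma}\label{lem:drift}
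If $\frac12<\beta\le1$, then $H\to\infty$, $H=n^{(1-\beta)^2+o(1)}$, and $D=\bar\psi H(1+o(1))$ uniformly in $\delta$.
\end{lemma}

\begin{proof}
We have $H=\int_0^\infty(1+u)^{-2}\,n\Pr(k_0>uq)\,du$, which tends to infinity by \eqref{eq:pareto} and Fatou's lemma. Also $H\le nM_1/q=n^{(1-\beta)^2+o(1)}$. If $\beta<1$, then $0\le u-G(u)\le\min(u,u^2)$ and \eqref{eq:pareto} give $nM_1/q-H=O(1)$. This proves the claims about $H$.

We introduce the shift one coordinate at a time. Let $\delta^{(j)}=(\delta_1,\dots,\delta_j,0,\dots,0)$ and $H_j=n\E G(k_{\delta^{(j)}}/q)$. Define $L_j$ and $\ell_j$ as in Lemma \ref{lem:shift}, with parameter $\lambda$. Fix $j$ and write $k_{\delta^{(j)}}/q=We^{-\lambda(X_j+\delta_j)^2}$, where $W$ is independent of $X_j$. Put $w=G(W)$. For $0<v\le1$,
$$
G(Wv)-wv=w^2\,\frac{v(1-v)}{1-w+wv}\in[0,w^2].
$$
Taking $v=e^{-\lambda X_j^2}$ shows that $n\E w^2\le2n\E G(k_{\delta^{(j-1)}}/q)^2$. This is at most $C$, by \eqref{eq:pareto} and $\beta>\frac12$.

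Let $g(z)=G(We^{-z^2})$ and $f(z)=g(z)-we^{-z^2}$, so that $0\le f\le w^2$. From $g'=-2zg(1-g)$ we get $g''=(4z^2-2)g+O((1+z^2)g^2)$. Hence $|f''(z)|\le C(1+z^2)w^2$. Put $\chi(u)=\E[f(\sqrt\lambda(X_j+u))\mid W]$. This function is even and takes values in $[0,w^2]$, and $|\chi''(u)|\le C\lambda w^2$ when $\lambda u^2\le1$. By \eqref{eq:ell},
$$
|\chi(\delta_j)-\chi(0)|\le C\min(\lambda\delta_j^2,1)\,w^2\le C(1-\ell_j)\,w^2.
$$
Now $H_j=nL_j(\delta_j)\E w+n\E\chi(\delta_j)$ and $H_{j-1}=nL_j(0)\E w+n\E\chi(0)$. It follows that
$$
|H_j-\ell_jH_{j-1}|\le C(1-\ell_j).
$$
Iterating, and using $\sum_j(1-\ell_j)\prod_{i>j}\ell_i=1-\prod_j\ell_j$, we obtain
$$
D=H_0-H_d=\Big(1-\prod_j\ell_j\Big)(H+O(1)).
$$
The claim follows from \eqref{eq:s2}.
\end{proof}

\subsection{The Self-normalized Limit}

\begin{proof}[Proof of Theorem \ref{thm:main}(b) and (c)]
Let $\frac12<\beta<\infty$, and suppose that $\theta\|\delta\|^2=\psi/\beta_n\to\eta\in[0,\infty]$. To each of the $2n$ kernel values in the statistic attach the point $\pm k/q$, with the sign it has in $h$. These points come in $n/2$ i.i.d.\ groups of four. By \eqref{eq:pareto} and Lemma \ref{lem:tail}(iii), they converge on $\R\setminus\{0\}$ to a Poisson process $\Pi$. Its intensity $\nu$ is given by
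$$
\nu(u,\infty)=\tfrac12u^{-1/\beta},\qquad \nu(-\infty,-u)=\tfrac12e^{-\eta}u^{-1/\beta}\qquad(u>0).
$$

Fix $\epsilon\in(0,1)$. With probability tending to one, no group has two points with $|u|>\epsilon$. The points with $|u|\le\epsilon$ form four sums of i.i.d.\ terms. By \eqref{eq:pareto}, their total has variance $O(\epsilon^{2-1/\beta_n})$, and the same bound holds for their expected sum of squares. Since $u-G(u)=O(u^2)$, their total has mean
$$
D-\int_{|u|>\epsilon}G\,d\nu+O(\epsilon^{2-1/\beta_n})+o(1).
$$
Letting $n\to\infty$ and then $\epsilon\to0$ gives
\begin{equation}\label{eq:joint}
\left(\frac{\sum h}q-D,\ \frac{\sum h^2}{q^2}\right)\leadsto\left(\lim_{\epsilon\to0}\Big[\sum_{u\in\Pi,\,|u|>\epsilon}u-\int_{|u|>\epsilon}G\,d\nu\Big],\ \sum_{u\in\Pi}u^2\right).
\end{equation}
The last sum is almost surely positive and finite.

Suppose that $\beta\le1$. If $\psi H\to\infty$, then $D\to\infty$ by Lemma \ref{lem:drift}, and $\widetilde T\to\infty$ in probability. If $\psi H\to\Delta<\infty$, then $\eta=0$ and $D\to\Delta$. The measure $\nu$ is then symmetric, and $\Pi$ has the law of $\{\zeta_i\omega_i^{-\beta}\}$ with fair signs. So $\widetilde T\leadsto S_\beta(\frac12,\Delta)$.

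Suppose that $\beta>1$. Then \eqref{eq:pareto} and dominated convergence give $D\to\int G\,d\nu$, so the centering in \eqref{eq:joint} cancels. The process $\Pi$ is a constant multiple of $\{\zeta_i\omega_i^{-\beta}\}$ with $p=1/(1+e^{-\eta})$. The constant cancels in the ratio, so $\widetilde T\leadsto S_\beta(p,0)$.

These limit laws have no atom at $z_\alpha$. Given the signs and $\omega_2,\omega_3,\dots$, the point $\omega_1$ is uniform on $(0,\omega_2)$, and $S_\beta=z_\alpha$ forces $\omega_1^{-\beta}$ to solve a quadratic equation with leading coefficient $1-z_\alpha^2\ne0$. So the rejection probabilities converge. Their limits are continuous in $\Delta$ and in $p$, and tend to one as $\Delta\to\infty$. This proves (b), and (c) for finite $\beta$.

Finally let $\beta=\infty$. By Lemma \ref{lem:tail}, the two smallest of the $2n$ values of $\Xi$ converge jointly in law to distinct positive limits, and $\sum\Xi^{-2}$ is tight. The kernel values are proportional to $\Xi^{-\beta_n}$ with $\beta_n\to\infty$. Hence the sum of all but the largest is $o_P(1)$ times the largest. So $|\widetilde T|\to1$ in probability, and $\phi\to0$ because $z_\alpha>1$.
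\end{proof}

\section{Examples}

\subsection{Gaussian and Student data}

For $N(\mu,I)$ data we have $\varrho=\frac14$ and $b=8d/\gamma^4$. The efficiency in Corollary \ref{cor:window} is about $0.43$ at $\gamma^4=8d$, and about $0.0013$ at $\gamma^4=d$. Normality ends at $\gamma^4=16d/\log n$, and consistency ends at $\gamma^4=4d/\log n$.

For standardized Student coordinates and $\gamma=\sqrt d$, Theorem \ref{thm:tails} shows that \eqref{eq:old} is correct for all $n\to\infty$ exactly when the number of degrees of freedom exceeds three.

\subsection{Assumption A4 cannot be removed}\label{sec:counter}

Let $\Gamma=I$, $n=2\cdot3^d$ and $\delta=(1,0,\dots,0)$. Let $s$ take the values $0$ and $\pm\sqrt3$ with probabilities $\frac23$ and $\frac16$ each, so that $\Pr(x=x')=2^{-d}$. As $\gamma\to0$ with $d$ fixed, $h$ converges to $1_{x=x'}+1_{y=y'}$. The total number $W$ of ties is binomial with mean $2(3/2)^d$, and in the limit $\widetilde T\ge\sqrt{W/2}$. So the power tends to one if $\gamma_d\to0$ fast enough, although $\beta=\infty$.

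A Gaussian $s$ has the same first five moments. In that case all distances are distinct, $|\widetilde T|\to1$ as $\gamma\to0$, and the power tends to zero if $\gamma_d\to0$ fast enough. The same $n,d,\gamma,\delta$ can therefore give limiting power $0$ or $1$.

\section{Conclusion}

We have determined the power of the linear-time Gaussian-kernel test against a mean shift over the whole range of bandwidths allowed by A4, including the boundaries between the phases. We have also found the exact bandwidth and tail condition under which the formula of \cite{source} holds.

Our statements are asymptotic, and we give no finite-sample error rates. When $\gamma^4=O(\tr\Sigma^2)$, our results cover only the linear-time test with independent principal components. The corresponding phases for general $\Gamma$, and for block and quadratic-time tests, remain open.

\appendix

\section{Proof of Theorem \ref{thm:flat}}

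We keep the normalization $\|\Sigma\|=1$, so that $\tau\to\infty$ and $\lambda\tau\to0$. We verify the hypotheses of Lemma \ref{lem:transfer}. In this section $\mathbf s$ denotes a copy of the vector $s_1$.

\subsection{A Lower Tail Bound}

The kernel no longer factors over coordinates. The following bound replaces Lemma \ref{lem:var}.

\begin{lemma}\label{lem:lower}
Under A1 and A2 there are $c_0,C>0$, depending only on $\mu_4$, such that for $0\le\theta\le c_0$,
$$
\E\exp\{-\theta(\|\Gamma\mathbf s\|^2-\tr\Sigma)\}\le2e^{C\theta^2\tau^2}.
$$
\end{lemma}

\begin{proof}
Let $\varphi$ be the characteristic function of $s$. Since $|\varphi(u)|^2=\E\cos(u\xi)\le1-u^2+u^4\E\xi^4/24$ and $|\varphi|\le1$, there is $C_1$ with
$$
|\varphi(u)|\le\exp\{-u^2/2+C_1\min(u^2,u^4)\}\qquad\text{for all }u.
$$
Let $g$ be standard Gaussian, $v=\sqrt{2\theta}\,\Gamma^Tg$, and $f(g)^2=\sum_j\min(v_j^2,v_j^4)$. By Cauchy--Schwarz,
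$$
\E e^{-\theta\|\Gamma\mathbf s\|^2}=\E\prod_j\varphi(v_j)\le\big(\E e^{-\|v\|^2}\big)^{1/2}\big(\E e^{2C_1f^2}\big)^{1/2}.
$$
The first expectation on the right is $\det(I+4\theta\Sigma)^{-1/2}\le\exp(-2\theta\,\tr\Sigma+4\theta^2\tau^2)$. The function $f$ is $\sqrt{8\theta}$-Lipschitz, so Gaussian concentration gives $\Pr(f>\E f+a)\le e^{-a^2/(16\theta)}$. Also $\E f^2\le\sum_j\E v_j^4\le12\theta^2\tau^2$. Using $f^2\le2(\E f)^2+2(f-\E f)_+^2$, we get $\E e^{2C_1f^2}\le2e^{48C_1\theta^2\tau^2}$ for $\theta\le1/(128C_1)$.
\end{proof}

\subsection{Linearizing the Kernel}

Work under $H_0$ and center the data, so that $x=\Gamma\mathbf s$. Put
$$
c=e^{-2\lambda\tr\Sigma},\qquad f(x)=e^{-\lambda(\|x\|^2-\tr\Sigma)},\qquad Z=2\lambda\langle x,x'\rangle .
$$
Then $k_0/c=f(x)f(x')e^Z$. By A2, $\|\log f\|_2\le C\lambda\tau$. Also $\|\langle v,\mathbf s\rangle\|_4\le C\|v\|$ for every vector $v$. Applying this twice, with Minkowski's inequality, gives $\|Z\|_4\le C\lambda\tau$. So $f$ and $k_0/c$ tend to $1$ in probability. Lemma \ref{lem:lower}, applied to $s$ and to $\xi/\sqrt2$, shows that all their positive moments are bounded. They therefore tend to $1$ in every $L^p$, and $M_p\sim c^p$.

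By the mean value theorem, $k_0/c-f(x)f(x')=ZY$ with $Y$ between $f(x)f(x')$ and $k_0/c$. Hence
$$
\|k_0/c-f(x)f(x')-Z\|_2\le\|Z\|_4\,\|Y-1\|_4=o(\lambda\tau).
$$
The products $f(\cdot)f(\cdot)$ contribute $(f(x)-f(y))(f(x')-f(y'))$ to $h/c$. The $L^2$ norm of this term is
$$
2\Var f\le2\,\|\log f\|_2\,\|(f-1)\max(1,f)\|_2=o(\lambda\tau).
$$
We conclude that under $H_0$,
\begin{equation}\label{eq:linear}
\big\|h(z,z')-2\lambda M_1\langle x-y,x'-y'\rangle\big\|_2=o(\lambda\tau M_1).
\end{equation}

\subsection{The Population MMD}

Let $\theta\in\{\lambda,2\lambda\}$. We have just shown that $F_{2\theta}(\delta)\le F_{2\theta}(0)\le CF_\theta(0)^2$. Also $\|\langle\delta,X\rangle\|_4\le C\|\delta\|$. So \eqref{eq:cosh} and Cauchy--Schwarz give \eqref{eq:s1}.

If $\theta\|\delta\|^2>K$, the event $|\langle\delta,X\rangle|>\|\delta\|^2/4$ has probability at most $32/\|\delta\|^2\le32\theta/K$. Outside this event, $\|X+\delta\|^2\ge\|X\|^2+\|\delta\|^2/2$. By Cauchy--Schwarz, $F_\theta(\delta)\le(e^{-K/2}+o(1))F_\theta(0)$. Now \eqref{eq:s2} and \eqref{eq:s3} follow as in Lemma \ref{lem:shift}.

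\subsection{The Null Distribution}\label{sec:null}

We use the following case of de Jong's theorem \cite[Theorem 5.2]{dj}. Let $W$ have i.i.d.\ coordinates from a fixed law with mean $0$ and variance $1$. Let $A$ be a sequence of symmetric matrices with zero diagonal and $\|A\|/\|A\|_F\to0$. Then $W^TAW/(\sqrt2\|A\|_F)\leadsto N(0,1)$.

Let $W$ stack the vectors $(s_i-t_i)/\sqrt2$, and let $A$ be the Kronecker product of the adjacency matrix of the design with $\Gamma^T\Gamma$. Its diagonal is zero, $\|A\|=r\le\sqrt{2N}$, and $\|A\|_F=\sqrt{2N}\,\tau$. Put $Y_{ij}=\langle x_i-y_i,x_j-y_j\rangle/(2\tau)$ under $H_0$. Then $\sum Y_{ij}=W^TAW/(2\tau)$, and so $\sum Y_{ij}/\sqrt N\leadsto N(0,1)$.

The same theorem, for a single edge, shows that $Y_{ij}$ is asymptotically standard normal. Since $\E Y_{ij}^2=1$, the variables $Y_{ij}^2$ are uniformly integrable. After truncation at a fixed level, their average over the edges has variance $O(r/N)=O(1/n)$. Hence $\sum Y_{ij}^2/N\to1$ in probability.

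The remainder in \eqref{eq:linear} has conditional mean zero given $z$, and also given $z'$. Remainders on different edges are therefore uncorrelated. So both null limits in Lemma \ref{lem:transfer} hold with $B=4\lambda\tau M_1\sqrt N$. Its other conditions hold because $M_2\sim M_1^2$ and $r/(\tau\sqrt N)\to0$. We obtain $\Delta=\sqrt N\,\bar\psi/(2\lambda\tau)$. As $\lambda\tau\to0$, we may replace $\bar\psi$ by $\psi$. This proves \eqref{eq:flat}. \qed

\section{Proof of Theorem \ref{thm:tails}}

Here $\tau=\sqrt d$ and $\lambda\to0$. Lemma \ref{lem:shift} applies, since it does not use A2. Put $m=\E\min(\lambda^2s^4,1)$, so that \eqref{eq:iff} reads $\sqrt d\,m=o(\lambda)$. We have $m\ge c\lambda^2$ for some $c>0$, and $m=o(\lambda)$ by dominated convergence.

\subsection{One Coordinate}

Let $L=\E e^{-\lambda(s-s')^2}$, which tends to $1$. Write the Hoeffding decomposition as
$$
e^{-\lambda(s-s')^2}/L=1+g_1(s)+g_1(s')+g_2(s,s'),\qquad v=\E g_1^2,\quad w=\E g_2^2 .
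$$
Let $f(s)=e^{-\lambda s^2}$. We have $|e^{-\lambda(s-s')^2}-f(s)f(s')|\le2\lambda|ss'|$, so dominated convergence gives
$$
e^{-\lambda(s-s')^2}=f(s)f(s')+2\lambda ss'+o(\lambda)\qquad\text{in }L^2.
$$
Since $\E(1-f)^2\asymp m$ and $\E(1-f)\le\lambda$, we have $\Var f+\lambda^2\asymp m$. In particular $\Var f=o(\lambda)$. Projecting the last display gives, in $L^2$,
$$
Lg_1=(f-\E f)\,\E f+o(\lambda),\qquad g_2=2\lambda ss'+o(\lambda).
$$
Therefore $w\sim4\lambda^2$ and $v+w\asymp m$.

\subsection{All Coordinates}

By independence, $M_2/M_1^2=(1+2v+w)^d$ and $J/M_1^2=(1+v)^d$. So $\Lambda=(M_2-2J+M_1^2)/M_1^2$ satisfies
$$
\Lambda-dw=\sum_{i\ge2}\binom di\big[(2v+w)^i-2v^i\big].
$$
Each bracket lies between $\frac12(2v+w)^i$ and $(2v+w)^i$. Thus $\Lambda-dw\ge c\,d^2m^2$ always, and $\Lambda-dw\le Cd^2m^2$ when $dm\le1$. Condition \eqref{eq:iff} implies $\lambda\sqrt d\to0$ and $dm\to0$. Hence
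\begin{equation}\label{eq:equiv}
\text{\eqref{eq:iff} holds}\quad\Longleftrightarrow\quad\Lambda-dw=o(d\lambda^2).
\end{equation}

Suppose that \eqref{eq:iff} holds. Then $M_2\sim M_1^2$. Let $\tilde k$ be the doubly centered version of $k/M_1$. Under $H_0$ we may replace $k$ by $M_1\tilde k$ in $h$ without changing it. Let $g_{2,j}$ be $g_2$ evaluated at the $j$th coordinates of $\Gamma^Tx$ and $\Gamma^Tx'$, with the data centered. Then $\E\tilde k^2=\Lambda$ and $\E[\tilde k\,g_{2,j}]=w$, so
$$
\Big\|\tilde k-\sum_jg_{2,j}\Big\|_2^2=\Lambda-dw=o(d\lambda^2).
$$
By independence of the coordinates, $\|\sum_jg_{2,j}-2\lambda\langle x,x'\rangle\|_2^2=o(d\lambda^2)$ as well. This proves \eqref{eq:linear}. The argument of Section \ref{sec:null} needs only finite variance, and it gives \eqref{eq:flat}.

Suppose that \eqref{eq:iff} fails. By \eqref{eq:equiv}, along a subsequence $\Lambda\ge(1+c)^2\,4d\lambda^2$ for some $c>0$. For each fixed $d$, the variable $h$ is bounded and has positive null variance. We can therefore choose $n_d$ so large that $n_d/\Lambda\to\infty$ and all hypotheses of Lemma \ref{lem:transfer} hold for the linear-time test, with $B^2=2nM_1^2\Lambda$. Choose $\delta_d$ so that $\bar\psi\sqrt{n/(2\Lambda)}=1$. Then $\phi\to\Phi(1-z_\alpha)$. On the other hand,
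$$
\frac{\sqrt n\,\|\delta\|^2}{\sqrt{8d}}\ge\bar\psi\sqrt{\frac n{8d\lambda^2}}=\sqrt{\frac\Lambda{4d\lambda^2}}\ge1+c,
$$
so the value in \eqref{eq:flat} is at least $\Phi(1+c-z_\alpha)$. \qed

\end{document}
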